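# A short proof of the non-vanishing of H¹(𝒪) on affine henselian schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gongyo, Kato and Uchiba proved that a flat, finitely presented affine henselian scheme over a henselian pair $(A,I)$, with $A$ a domain of characteristic zero and $I\neq0$, has $H^1(\mathcal O)\ne0$ if some fibre over $V(I)$ has positive dimension. We give a short direct proof that takes place in three stalks of the given scheme. Its key step is an application of Nakayama's lemma. Flatness is needed at only one point.

## 1. Introduction

For a henselian pair $(B,J)$, the affine henselian scheme $\operatorname{Sph}(B,J)$ is the space $\operatorname{Spec}(B/J)$ with the sheaf $\mathcal O(D(g))=(B_g)^h$, where $h$ denotes henselization along $J$ [Dev, §2.1]. An algebra over a henselian pair $(A,I)$ is *of henselian finite presentation* if it is a quotient of some $A[T_1,\dots,T_n]^h$ by a finitely generated ideal. Algebras over $A$ are always henselized along $I$.

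**Known results.** Greco and Strano [GS] asserted that quasi-coherent sheaves on affine henselian schemes have no higher cohomology. De Jong gave a counterexample over $\mathbf C$ [dJ1]. He also proved vanishing in characteristic $p$ for sheaves associated with modules [dJ2], and non-vanishing for the henselian projective line over a complete discrete valuation ring of characteristic zero [dJ3]. Devadas [Dev] gave an account of the affine results and asked about mixed characteristic. Gongyo, Kato and Uchiba answered this question with the following theorem.

**Theorem** ([GKU, Theorem 1.1]). *Let $(A,I)$ be a henselian pair, with $A$ a domain of characteristic zero and $I\ne0$. Let $B$ be a flat $A$-algebra of henselian finite presentation. Suppose that $\dim(B\otimes_A\kappa(\mathfrak p))>0$ for some prime $\mathfrak p\supseteq I$. Then $X=\operatorname{Sph}(B,IB)$ satisfies $H^1(X,\mathcal O_X)\neq0$.*

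Their proof is the only earlier one that I know. It has three stages.

1. The affine line over a complete discrete valuation ring is treated by power series expansions.
2. A Noetherian base is reduced to that case. This uses a dominating discrete valuation ring, completion, Noether normalization, a finiteness theorem for henselian algebras, normality, a trace map and the Leray spectral sequence.
3. A general base is treated using a flat algebraization theorem, compatible Noether normalizations, and the continuity of cohomology on inverse limits of spaces.

**What is new.** We prove the theorem in full, directly on $X$, with none of the tools just listed. The point is Lemma 1 below: where $c$ vanishes, a root of $s^2-cs+a$ satisfies no linear relation over the local ring. This needs no regularity, normality or reducedness, so there is no reason to pass to the affine line. The only geometry required is the choice of two general points on the fibre. Noetherian approximation is still used, but only for a single linear relation.

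The proof also gives a slightly stronger statement:

> *It suffices that $B$ be flat over $A$ at the generic point of one positive-dimensional component of $\operatorname{Spec}(B\otimes_A\kappa(\mathfrak p))$.*

**Credit.** We keep two ideas from [GKU], although we use no result of that paper. One is to take a square root as the cocycle on a cover by two open sets. The other is to compose two reflections to obtain a translation of infinite order [GKU, Lemma 3.1].

Our quadratic equation was suggested by de Jong's example [dJ1], which rests on a loop of curves. Modulo $I$, the double cover $s(c-s)=a$ becomes two copies of $X$ glued along $c=0$, and two zeros of $c$ create a loop. This picture is motivation only. The analogous failure of vanishing for Nash functions is due to Hubbard [Hub].

## 2. Standard facts

Besides textbook commutative algebra and the Mayer–Vietoris sequence, we use three facts.

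**(H1)** The henselization $R^h$ of a pair $(R,J)$ is the filtered colimit of the étale $R$-algebras $C$ with $C/JC=R/J$, and $C^h=R^h$ for each of them. Thus $R^h$ is flat over $R$, and $R^h/JR^h=R/J$. If $R$ is local and $J\ne R$, then $R\to R^h$ is a local homomorphism of local rings. See [St, Tags 0A02, 0AGU].

**(H2)** Henselization preserves Noetherian rings. It commutes with filtered colimits of pairs and with quotients. See [St, Tags 0AGV, 0A04, 0DYE].

**(F)** Let $A=\varinjlim_{\lambda\geq0}A_\lambda$ be a filtered colimit of rings and let $S_0$ be a finitely presented $A_0$-algebra. If $S_0\otimes_{A_0}A$ is $A$-flat at a prime $\eta$, then for all large $\lambda$ the algebra $S_0\otimes_{A_0}A_\lambda$ is $A_\lambda$-flat at the prime below $\eta$. See [EGA, 11.2.6(i)].

In the situation of the theorem, write $B=A[T_1,\dots,T_n]^h/(f_1,\dots,f_r)$. The $f_j$ come from one étale algebra $C$ as in (H1). Hence $B=S^h$, where $S=C/(f_1,\dots,f_r)$ is finitely presented over $A$. By the universal property of henselization and (H2),
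$$
\mathcal O(D(g))=(S_g)^h\quad(g\in S),\qquad \mathcal O_x=(S_x)^h=(B_x)^h\quad(x\in X).
$$
In particular, $\mathcal O_x$ is faithfully flat over both $S_x$ and $B_x$. So if $B_x$ is $A$-flat, then so are $\mathcal O_x$ and $S_x$.

## 3. The key lemma

**Lemma 1.** *Let $(R,\mathfrak m)\to(E,\mathfrak m_E)$ be a local homomorphism of Noetherian local rings. Let $F$ be an $E$-algebra, flat over $R$, such that $E/\mathfrak mE\to F/\mathfrak mF$ is injective. Let $a\in\mathfrak m$ be a nonzerodivisor of $R$ and let $c\in\mathfrak m_E$. Suppose that $\alpha\in F$ satisfies*
$$
\alpha(c-\alpha)=a,\qquad c-\alpha\in F^\times .
$$
*Then $1$ and $\alpha$ are linearly independent over $E$.*

*Proof.* Write bars for reduction modulo $a$, and put $k=R/\mathfrak m$. We first recall the standard argument that $\bar E\to\bar F$ is injective. For $n\ge0$ consider
$$
\frac{\bar{\mathfrak m}^n}{\bar{\mathfrak m}^{n+1}}\otimes_k E/\mathfrak mE
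\longrightarrow
\frac{\mathfrak m^n\bar E}{\mathfrak m^{n+1}\bar E}
\longrightarrow
\frac{\mathfrak m^n\bar F}{\mathfrak m^{n+1}\bar F}
=\frac{\bar{\mathfrak m}^n}{\bar{\mathfrak m}^{n+1}}\otimes_k F/\mathfrak mF ,
$$
where the equality holds by flatness. The first map is surjective and the composite is injective, so the second map is injective. Hence the kernel of $\bar E\to\bar F$ lies in $\bigcap_n\mathfrak m^n\bar E$, which is zero by Krull's intersection theorem.

Now put $E'=E[s]/(s^2-cs+a)=E\oplus Es$. This ring is finite over $E$, and $E'/\mathfrak m_EE'=(E/\mathfrak m_E)[s]/(s^2)$. So it is Noetherian and local, with $s$ in its maximal ideal. Let $N$ be the kernel of
$$
\rho\colon E'\to F,\qquad s\mapsto\alpha .
$$
Since $c-\alpha$ is a unit, $\alpha F=aF$. The induced map $E'/sE'\to F/\alpha F$ is therefore the injection $\bar E\to\bar F$, and so $N\subseteq sE'$.

By flatness $a$ is a nonzerodivisor of $F$, hence so is its factor $\alpha$. Thus $sy\in N$ implies $y\in N$. It follows that $N=sN$, and $N=0$ by Nakayama's lemma. ∎

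## 4. Proof of the theorem

Put $\kappa=\kappa(\mathfrak p)$ and $Y=\operatorname{Spec}(B\otimes_A\kappa)=\operatorname{Spec}(S\otimes_A\kappa)$. This is a scheme of finite type over $\kappa$ whose underlying space lies in $X$. For $x\in Y$ we have $\mathcal O_x/\mathfrak p\mathcal O_x=\mathcal O_{Y,x}$.

Let $\eta$ be the generic point of a positive-dimensional component of $Y$. We use flatness of $B$ only at $\eta$.

### Step 1. The cocycle

Let $Y^\circ$ be the complement in $Y$ of the closures of the finitely many associated points other than $\eta$. It is an open neighbourhood of $\eta$. For $x\in Y^\circ$, the only associated prime of $\mathcal O_{Y,x}$ is $\eta$. So $\eta$ specializes to $x$, and
$$
\mathcal O_{Y,x}\longrightarrow\mathcal O_{Y,\eta}\quad\text{is injective.}\tag{1}
$$

The field $\kappa(\eta)$ is transcendental over $\kappa$ and is generated over $\kappa$ by the image of $S$. Choose $t\in S$ with $t(\eta)$ transcendental over $\kappa$. By Chevalley's theorem, the image of $t\colon Y^\circ\to\mathbf A^1_\kappa$ is constructible. It contains the generic point, so it omits only finitely many points.

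Euclid's polynomials $G_0=T$, $G_{n+1}=1+G_0\cdots G_n$ are monic, nonconstant and pairwise comaximal in $\mathbf Z[T]$. Their zero sets in $\mathbf A^1_\kappa$ are nonempty and pairwise disjoint, so all but finitely many meet $t(Y^\circ)$. Evaluating two such polynomials at $t$, we obtain $g_0,g_1\in S$ and $x_0,x_1\in Y^\circ$ with
$$
g_0S+g_1S=S,\qquad g_1(x_0)=0,\qquad g_0(x_1)=0 .
$$
Put $U_i=D(g_i)\subseteq X$ and $c=g_0g_1$. Then $X=U_0\cup U_1$, $x_i\in U_i$ and $\eta\in U_0\cap U_1=D(c)$. The function $c$ vanishes at both $x_0$ and $x_1$.

Fix $0\neq a\in I$. Over $\mathcal O(D(c))$, the polynomial $s^2-cs+a$ has the coprime factorization $s(s-c)$ modulo $I$. By Hensel's lemma it has a root $\alpha\equiv0\pmod I$. The other root $c-\alpha$ and the difference
$$
\delta=c-2\alpha\qquad(\text{a square root of }c^2-4a)
$$
are both congruent to $c$ modulo $I$. So they are units on $D(c)$.

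We will show that $1/\delta$ is not in the image of
$$
\mathcal O(U_0)\oplus\mathcal O(U_1)\longrightarrow\mathcal O(U_0\cap U_1),\qquad(v_0,v_1)\mapsto v_0-v_1.\tag{2}
$$
This proves the theorem, because the cokernel of (2) injects into $H^1(X,\mathcal O)$ by Mayer–Vietoris.

### Step 2. The sign of δ can be changed over either point

**Lemma 2.** *Let $x\in\{x_0,x_1\}$ and $H\in\mathcal O_x[T]$. If $H(\delta)=0$ in $\mathcal O_\eta$, then $H(-\delta)=0$ in $\mathcal O_\eta$.*

*Proof.* Divide $H(c-2s)$ by $s^2-cs+a$, with remainder $p+qs$, where $p,q\in\mathcal O_x$. Substituting the two roots gives
$$
p+q\alpha=H(\delta)=0,\qquad p+q(c-\alpha)=H(-\delta).
$$
So it suffices to show that $p=q=0$. If $A$ is Noetherian, this follows from (1) and Lemma 1, applied to $A_{\mathfrak p}\to\mathcal O_x\to\mathcal O_\eta$.

In general, $A$ is the union of its finitely generated subrings $A_\lambda$ that contain $a$ and the coefficients of a fixed presentation of $S$. Let $S_\lambda$ be the $A_\lambda$-algebra with that presentation, and put $\mathfrak p_\lambda=\mathfrak p\cap A_\lambda$. Let $E_\lambda$ and $F_\lambda$ be the henselizations along $I\cap A_\lambda$ of the local rings of $S_\lambda$ at the primes below $x$ and $\eta$. By (H1) and (H2), they are Noetherian local rings, and $\mathcal O_x\to\mathcal O_\eta$ is the colimit of the maps $E_\lambda\to F_\lambda$. For large $\lambda$ the following hold.

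- The elements $c,p,q$ lift to $E_\lambda$, and $\alpha$ lifts to $F_\lambda$, in such a way that $p+q\alpha=0$, $\alpha(c-\alpha)=a$ and $c-\alpha\in F_\lambda^\times$. The lift of $c$ is a nonunit, since its image in $\mathcal O_x$ is.
- The ring $F_\lambda$ is flat over $A_\lambda$, by (F).
- The map $E_\lambda/\mathfrak p_\lambda E_\lambda\to F_\lambda/\mathfrak p_\lambda F_\lambda$ is injective. Indeed, $Y$ is obtained from the fibre of $S_\lambda$ over $\mathfrak p_\lambda$ by extending the ground field. So $E_\lambda/\mathfrak p_\lambda E_\lambda\to\mathcal O_{Y,x}$ is flat and local, hence injective. Its composite with the injection (1) factors through $F_\lambda/\mathfrak p_\lambda F_\lambda$.

Since $A_\lambda$ is a domain, Lemma 1 applies to $(A_\lambda)_{\mathfrak p_\lambda}\to E_\lambda\to F_\lambda$. It gives $p=q=0$. ∎

### Step 3. Two reflections make a translation

Suppose that $1/\delta=v_0-v_1$ with $v_i\in\mathcal O(U_i)$. In $\mathcal O_\eta$ put
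$$
z=v_1\delta=v_0\delta-1 .
$$
Let $P\in S[T]$ satisfy $P(z)=0$. Apply Lemma 2 to $P(v_1T)$ at $x_1$, and to $P(v_0T-1)$ at $x_0$. This gives
$$
P(-z)=0\qquad\text{and}\qquad P(-z-2)=0 .
$$
So the set of polynomials in $S[T]$ that vanish at $z$ is stable under $P(T)\mapsto P(-T)$ and under $P(T)\mapsto P(-T-2)$. It is then stable under the composite $P(T)\mapsto P(T+2)$. Therefore
$$
P(z)=0\quad\Longrightarrow\quad P(z+2n)=0\ \text{ for all }n\ge0.\tag{3}
$$

### Step 4. But z is algebraic

Let $\mathfrak Q$ be a minimal prime of $\mathcal O_\eta$. By going-down for flat maps, it lies over the zero ideal of $A$ and over a minimal prime $\mathfrak q$ of $S$. In particular, $\mathcal O_\eta/\mathfrak Q$ is a domain of characteristic zero.

By (H1), $z$ is the image of an element $\tilde z$ of an étale $S$-algebra $C$. The algebra $C\otimes_S\kappa(\mathfrak q)$ is finite-dimensional over $\kappa(\mathfrak q)$. So some monic $P_0\in S_{\mathfrak q}[T]$ satisfies $P_0(\tilde z)\in\mathfrak qC_{\mathfrak q}$. As $\mathfrak q$ is minimal, this element is nilpotent. Taking a power of $P_0$ and clearing denominators, we obtain $P\in S[T]$ with $P(z)=0$ and with leading coefficient outside $\mathfrak q$.

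The image of $P$ over the domain $\mathcal O_\eta/\mathfrak Q$ is nonzero. By (3) it has the infinitely many distinct roots $z+2n$. This contradiction proves the theorem. ∎

## 5. Bases that are not domains

The extension in [GKU, Corollary 1.2] follows, as it does there, by passing to a quotient.

**Corollary.** *Let $(A,I)$ be any henselian pair and let $B$ be a flat $A$-algebra of henselian finite presentation. Suppose that there are primes $\mathfrak p_0\subseteq\mathfrak p$ of $A$ such that*
$$
I\subseteq\mathfrak p,\qquad I\not\subseteq\mathfrak p_0,\qquad \operatorname{char}(A/\mathfrak p_0)=0,\qquad \dim(B\otimes_A\kappa(\mathfrak p))>0 .
$$
*Then $H^1(\operatorname{Sph}(B,IB),\mathcal O)\neq0$.*

*Proof.* Apply Section 4 to $A/\mathfrak p_0\to B/\mathfrak p_0B$. The resulting $g_0,g_1$ are the values of two comaximal integer polynomials at an element $t$. Lifting $t$ to $B$ lifts them to comaximal elements of $B$. By (H2), the map (2) for $B/\mathfrak p_0B$ is the reduction modulo $\mathfrak p_0$ of the corresponding map for $B$. The former is not surjective, so neither is the latter. Mayer–Vietoris finishes the proof. ∎

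The application to henselian affinoids [GKU, Theorem 1.4] is deduced in [GKU, §7] from the statement of the theorem. That deduction is unchanged, and we do not repeat it.

## References

[Dev] S. Devadas, *Henselian schemes in positive characteristic*, arXiv:2212.08644.

[dJ1] A. J. de Jong, *No Theorem B for henselian affine schemes*, Stacks Project Blog (2018), https://www.math.columbia.edu/~dejong/wordpress/?p=4262.

[dJ2] A. J. de Jong, *Thm B for hens sch in pos char*, Stacks Project Blog (2019), https://www.math.columbia.edu/~dejong/wordpress/?p=4323.

[dJ3] A. J. de Jong, *Coh proper henselian schemes*, Stacks Project Blog (2019), https://www.math.columbia.edu/~dejong/wordpress/?p=4346.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS 28 (1966).

[GKU] Y. Gongyo, F. Kato and T. Uchiba, *Non-vanishing of the structure-sheaf cohomology of affine henselian schemes and henselian affinoids*, arXiv:2609.30851 (2026).

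[GS] S. Greco and R. Strano, *Quasicoherent sheaves over affine Hensel schemes*, Trans. Amer. Math. Soc. 268 (1981), 445–465.

[Hub] J. H. Hubbard, *On the cohomology of Nash sheaves*, Topology 11 (1972), 265–270.

[St] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
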